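\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed,geometry}
\newcommand{\sgn}{{\rm sgn}\,}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}
\setlength{\baselineskip}{18pt}

\begin{titlepage}
\begin{center}
{\LARGE\bf The 2-loop Chern-Simons term of higher dimensional gauge theories and the strong CP problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\centerline{\large\bf Abstract}
\vspace{0.5cm}

In a 5D gauge theory on a circle, a charged bulk fermion couples the Wilson-line phase to the topological charge density of gluons through a non-linear function. This ``Chern-Simons'' (CS) term is known at the 1-loop level and has been argued to be 1-loop exact. We calculate its complete 2-loop correction for arbitrary fermion mass, radius and Wilson-line phase, keeping all Kaluza-Klein modes of the fermion and of the Abelian and non-Abelian gauge fields. The loop integrals are reduced to two solvable problems of 5D electrostatics. The linear part of the CS term is not corrected. The non-linear part receives a finite correction, which cannot be absorbed into the fermion mass or into any other local fermion bilinear. For a heavy fermion the result reproduces the known pole mass and chromomagnetic moment, and for a light fermion it reproduces the 4D renormalization group. We extend the result to an orbifold, where a counterterm at the fixed points becomes necessary. We also obtain the 2-loop relation between the non-linear coupling and the residual strong CP phase.
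\end{titlepage}

\section{Introduction}

Higher dimensional gauge theories offer a natural origin for the axion of the Peccei-Quinn mechanism \cite{PQ}. The Wilson-line phase of a 5D U(1) gauge field has no local potential, and a Chern-Simons (CS) term couples it to gluons \cite{Choi}.

Adachi, Lim and Maru \cite{ALM} studied a model in which this coupling is generated by a colored bulk fermion. Summing over the Kaluza-Klein (KK) modes, they found that the coefficient $f$ of $G\tilde G$ is a non-linear function of the Wilson-line phase. They obtained the same function from Fujikawa's Jacobian \cite{Fujikawa}, and concluded that it is exact to all orders and UV-finite.

In this paper we determine $f$ at the next order. The main result is eqs.(\ref{main})--(\ref{bl}), which give every Fourier coefficient of $f$ at the 2-loop level, with no expansion in the mass or in the radius. It shows that only the linear part of $f$ is protected. The UV-finiteness does survive at this order on the circle, but not on an orbifold, for which we also give the 2-loop coupling. For a fermion of mass $M$ on a circle of radius $R$, the correction is enhanced by $2\pi RM$ even when it is expressed through the pole mass. This is relevant because the strong CP problem requires $2\pi RM\sim10^2$.

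The calculation is possible because massive propagators in 5D are elementary functions of the distance. In the basis of winding numbers each 2-loop integral is an electrostatic potential, and the potentials we need can be found exactly with confocal ellipsoids.

Let us describe the closest earlier works. The 1-loop function was found in closed form in thermal field theory, for any odd dimension, by Fosco, Rossini and Schaposnik \cite{FRS}, following work in 3D \cite{DGS}. Agrawal and Platschorre \cite{AP} derived it as an axion-photon coupling and related its non-linearity to the axion potential. That potential is the subject of refs.\cite{Reece,CK} and, in warped space, of ref.\cite{CLS}. All of these treat the bulk matter at the 1-loop level. In 3D QED, Brandt, Das, Frenkel and Rao \cite{BDFR} showed that the Coleman-Hill theorem \cite{CH} fails at finite temperature, by calculating the parity-odd photon self-energy at two loops. Also known at two loops are Wilson-line potentials in gauge-Higgs unification \cite{2loopV} and corrections to $\theta$ from 4D Yukawa couplings \cite{Hisano}. We borrow the winding-number expansion from the former and the use of a constant gluon background from the latter. To our knowledge, the non-linear 5D CS term has not been calculated beyond one loop before, even in QED.

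\section{The model}

We take the SU(3)$_{\rm c}\times$U(1)$_{\rm X}$ model of ref.\cite{ALM} on a circle of length $L=2\pi R$. The only field charged under U(1)$_{\rm X}$ is an anti-periodic color triplet $\psi$ of mass $M>0$. Its Euclidean lagrangian is
\begin{equation}
{\cal L}_\psi=\bar\psi\,(i\gamma_N\Pi_N+M)\,\psi ,\qquad
\Pi_N=-i\partial_N-g_sG_N+gA_N ,
\end{equation}
where $N=(\mu,5)$, $x_5=y$, the $\gamma_N$ are hermitian and $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$. Here $g$ and $g_s$ are the couplings of the 4D zero modes, so the squared 5D couplings are $g^2L$ and $g_s^2L$. We define
\begin{equation}
\alpha=gLA_y,\qquad m=ML,\qquad \hat g^2=g^2+C_Fg_s^2 .
\end{equation}
We keep $C_F=4/3$ and $C_A=3$ as symbols, since the calculation of $f$ applies to any group and representation. For constant $\alpha$, the $n$-th KK mode of $\psi$ has $p_5=[2\pi(n+\frac12)+\alpha]/L$. We expand around $G_y=0$.

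The CS term is the following part of the 4D one-particle-irreducible effective lagrangian:
\begin{equation}
\label{defCS}
{\cal L}_{CS}=i\,\frac{g_s^2}{32\pi^2}\,f(\alpha)\,\epsilon_{\mu\nu\rho\sigma}{\rm Tr}(G_{\mu\nu}G_{\rho\sigma}),\qquad
f(\alpha)=\kappa\alpha+\sum_{\ell=1}^\infty\frac{(-1)^\ell}{\ell}\,c_\ell\sin\ell\alpha .
\end{equation}
The 1-loop contribution \cite{FRS,ALM,AP}, continued smoothly beyond $|\alpha|<\pi$, is
\begin{equation}
\label{f1}
f_1(\alpha)=\tan^{-1}\Big(\tanh\frac m2\,\tan\frac\alpha2\Big)
=\frac\alpha2+\sum_{\ell=1}^\infty\frac{(-1)^\ell}{\ell}\,e^{-\ell m}\sin\ell\alpha .
\end{equation}
Invariance under large gauge transformations requires in addition a local CS term of half-integer level \cite{Redlich}, which makes $\kappa$ an integer. We count this term as being of 1-loop order. For constant $\alpha$ it is a total derivative, so it brings no $\alpha$-dependence into the Feynman rules.

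We use dimensional regularization around $D=5$, and $M$ is the mass in this scheme. Operators of higher dimension are set to zero; we return to them in section 3.3.

\section{The ``Chern-Simons'' term at the 2-loop level}

We first reduce the 2-loop contribution $f_2$ to scalar integrals, then evaluate them, and finally sum over the winding numbers. The last two subsections test the result and compare it with the argument based on Fujikawa's method.

\subsection{The 2-loop diagram}

It is enough to take a constant diagonal background, $g_sG_{\mu\nu}={\rm diag}(e_1,e_2,e_3)F_{\mu\nu}$. Let
\begin{equation}
\Omega=\tfrac14\epsilon_{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma},\qquad
\Sigma=\tfrac12\gamma_\mu\gamma_\nu F_{\mu\nu},\qquad
\Sigma^2=-\tfrac12F_{\mu\nu}F_{\mu\nu}+\Omega\gamma_5 ,
\end{equation}
so that ${\cal L}_{CS}=if\,\Omega\sum_je_j^2/8\pi^2$.

The propagator of a fermion of unit charge is $(M-i\slashed\Pi)(M^2+\Pi^2+i\Sigma)^{-1}$. Once the Schwinger phase \cite{Schwinger} is factored out, $\Pi_\mu$ acts in momentum space as $p_\mu+\frac i2F_{\mu\nu}\partial/\partial p_\nu$. With $P=p_Np_N+M^2$, the inverse operator is $1/P-i\Sigma/P^2-\Sigma^2/P^3$ through second order, apart from an $O(F^2)$ multiple of the unit matrix. The terms of order $F^0$, $F^1$ and $F^2$ in the propagator are therefore
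\begin{equation}
\label{prop}
S_0=\frac{M-i\slashed p}{P},\qquad
S_1=-\frac{iM\Sigma+\frac12\{\slashed p,\Sigma\}}{P^2},\qquad
S_2=-\Omega\,\frac{M\gamma_5-ip_5}{P^3}+\cdots .
\end{equation}
The omitted terms contain at most one gamma matrix and no $\epsilon$ tensor, and do not contribute below. As a check of the normalization, $\partial{\cal L}/\partial\alpha=-(i/L)\sum_n\int\frac{d^4p}{(2\pi)^4}\tr(\gamma_5S)$ gives $f_1'=L^{-1}\sum_nM/(M^2+p_5^2)$, in agreement with eq.(\ref{f1}).

Only one 2-loop vacuum diagram depends on $\alpha$, namely the $\psi$ loop with one gauge boson exchanged across it. Let the fermion lines have colors $j,j'$ and momenta $p,q$, and write
\begin{equation}
k=p-q,\quad Q=q_Nq_N+M^2,\quad K=k_Nk_N,\quad
\int_{p,q}=\sum_{n,n'}\int\frac{d^4p\,d^4q}{(2\pi)^8}.
\end{equation}
The three Schwinger phases cancel by charge conservation, and the diagram is
\begin{equation}
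\label{diagram}
{\cal L}_2=-\frac12\sum_{j,j'}\Big(g^2\delta_{jj'}+g_s^2\sum_a|T^a_{j'j}|^2\Big)
\int_{p,q}\tr\big[\gamma_NS^{(j)}(p)\gamma_{N'}S^{(j')}(q)\big]D_{NN'}(k),
\end{equation}
where $S^{(j)}$ is eq.(\ref{prop}) with $F\to e_jF$. In the background Feynman gauge \cite{Abbott} the kinetic operator of the exchanged boson is $\Pi^2\delta_{NN'}+2i(e_{j'}-e_j)F_{NN'}$. Hence
\begin{equation}
D_{NN'}=\frac{\delta_{NN'}}{K}+2i(e_j-e_{j'})\frac{F_{NN'}}{K^2}+O(F^2).
\end{equation}
The $O(F^2)$ part multiplies a trace of at most four 5D gamma matrices, which has no $\epsilon$ tensor.\footnote{The background solves the classical equations, so a change of the gauge parameter adds to $D_{NN'}$ a covariantly longitudinal term. By the Ward identity its contribution is a structure constant contracted with the induced color current and with a gluon line. The current is already $O(F^2)$, and the line is then proportional to $\delta^{bc}$, so the contribution vanishes.}

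In 5D, the contraction $\gamma_N\cdots\gamma_N$ multiplies an antisymmetrized product of $0,1,2,3$ gamma matrices by $5,-3,1,1$, respectively. The parts of the traces proportional to $\Omega$ are then
\begin{align}
\tr[\gamma_NS_2(p)\gamma_NS_0(q)]&\ \to\ 4iM\Omega\,\frac{5p_5-3q_5}{P^3Q},\label{t1}\\
\tr[\gamma_NS_1(p)\gamma_NS_1(q)]&\ \to\ 4iM\Omega\,\frac{p_5+q_5}{P^2Q^2},\label{t2}\\
F_{\mu\nu}\tr[\gamma_\mu S_1(p)\gamma_\nu S_0(q)]&\ \to\ 8M\Omega\,\frac{k_5}{P^2Q}.\label{t3}
\end{align}
They come with the charges $e_j^2$, $e_je_{j'}$ and $e_j(e_j-e_{j'})$. The color sum turns these into $\sum_je_j^2$ times $\hat g^2$, $\hat g^2-\frac12C_Ag_s^2$ and $\frac12C_Ag_s^2$. The first and the third trace occur twice. We introduce
\begin{equation}
h_1=\frac{2}{P^3QK}+\frac1{P^2Q^2K},\qquad h_2=\frac1{P^2Q^2K},\qquad h_3=\frac{k_5}{P^2QK^2}.
\end{equation}
Since $k_5h_2$ is odd under $p\leftrightarrow q$ and drops out, we obtain
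\begin{equation}
\label{f2int}
f_2=-16\pi^2M\int_{p,q}\Big\{\hat g^2(5p_5-3q_5)h_1+\frac{C_Ag_s^2}{2}\big(8h_3-(p_5+q_5)h_2\big)\Big\}.
\end{equation}
There is no infrared divergence, because the only term with $1/K^2$ vanishes for the zero mode $k_5=0$.

\subsection{The evaluation of the loop integrals}

From now on we set $L=1$ in intermediate formulas. For any integrand $h$ we define
\begin{equation}
[h](u,v)=(16\pi^2)^2\int\frac{d^5p\,d^5q}{(2\pi)^{10}}\,e^{ip_5u+iq_5v}\,h .
\end{equation}
Poisson resummation replaces the KK numbers by the winding numbers $u,v$:
\begin{equation}
\label{poisson}
(16\pi^2)^2\int_{p,q}h=\sum_{\ell=-\infty}^\infty(-1)^\ell e^{-i\ell\alpha}\sum_{u+v=\ell}[h](u,v).
\end{equation}
The derivative with respect to $\alpha$ acts on the integrand of eq.(\ref{f2int}) as $\partial_{p_5}+\partial_{q_5}$. For $\ell=0$ this is a total derivative, whose integral vanishes. Thus $f_2'$ has no constant term, and $\kappa$ is not corrected. This is the counterpart of the Coleman-Hill theorem \cite{CH}.

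The integrand of eq.(\ref{f2int}) is odd under $(p_5,q_5)\to-(p_5,q_5)$. Combining $\ell$ with $-\ell$, and using $p_5\to-i\partial_u$ and $q_5\to-i\partial_v$, we get
\begin{gather}
f_2=\frac1{16\pi^2}\sum_{\ell=1}^\infty(-1)^\ell\big(\hat g^2a_\ell+C_Ag_s^2b_\ell\big)\sin\ell\alpha ,\\
\label{abdef}
a_\ell=2m\sum_{u+v=\ell}(5\partial_u-3\partial_v)[h_1],\qquad
b_\ell=m\sum_{u+v=\ell}\big\{8i[h_3]-(\partial_u+\partial_v)[h_2]\big\}.
\end{gather}

Let $w=u+v>0$. The 5D Fourier transforms of $1/P$, $1/P^2$ and $1/P^3$ are
\begin{equation}
{\cal G}_1(r)=\frac{(1+mr)e^{-mr}}{8\pi^2r^3},\qquad
{\cal G}_2(r)=\frac{e^{-mr}}{16\pi^2r},\qquad
{\cal G}_3(r)=\frac{e^{-mr}}{64\pi^2m},
\end{equation}
and that of $1/K$ is the Green function of $-\nabla^2$. Place two foci on the fifth axis, at $0$ and $w$, and let $r_1,r_2$ be the distances from them. Then $[1/(P^aQ^bK)]$ is the electrostatic potential of the charge density $(16\pi^2)^2{\cal G}_a(r_1){\cal G}_b(r_2)$. It is to be evaluated at the point $u$ of the axis, where $r_1=|u|$ and $r_2=|v|$. With
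\begin{equation}
\sigma=r_1+r_2,\qquad \Delta=\sigma^2-w^2,
\end{equation}
the two equations to be solved are
\begin{equation}
\label{poissoneq}
-\nabla^2[h_1]=e^{-m\sigma}\Big(\frac{1+mr_2}{m\,r_2^3}+\frac1{r_1r_2}\Big),\qquad
-\nabla^2[h_2]=\frac{e^{-m\sigma}}{r_1r_2}.
\end{equation}

The surfaces of constant $\sigma$ are the confocal ellipsoids of classical potential theory. We have $|\nabla\sigma|^2=2\nabla\sigma\cdot\nabla r_2=\Delta/(r_1r_2)$ and $\nabla^2r_i=4/r_i$. For any function $\varphi(\sigma)$ it follows that
\begin{equation}
\label{lap}
\nabla^2\frac{\varphi}{r_2}=\frac1{r_1r_2}\Big\{\frac{(\Delta\varphi)''}{r_2}-\frac{(\Delta\varphi)'}{r_2^2}\Big\},\qquad
\nabla^2\varphi=\frac{(\Delta^2\varphi')'}{\Delta\,r_1r_2}.
\end{equation}
The choice $(\Delta\varphi)'=\sigma e^{-m\sigma}/m$ in the first formula reproduces exactly the first source in eq.(\ref{poissoneq}). This is the reason for combining two integrals into $h_1$. We therefore define
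\begin{equation}
\label{Phi}
\Phi(\sigma,w)=\frac1\Delta\int_w^\sigma ds\,s\,e^{-ms}
=\frac{(1+mw)e^{-mw}-(1+m\sigma)e^{-m\sigma}}{m^2(\sigma^2-w^2)} .
\end{equation}
The second equation gives $\Delta^2\varphi'=-\int_w^\sigma ds\,(s^2-w^2)e^{-ms}$, which we integrate by parts. The solutions are
\begin{equation}
\label{sol}
[h_1]=\frac{\Phi(\sigma,w)}{m\,r_2},\qquad
[h_2]=B(\sigma,w)\equiv\int_\sigma^\infty dt\,\frac{2\Phi(t,w)-e^{-mt}}{m(t^2-w^2)} .
\end{equation}
Both vanish at infinity and are smooth away from the foci. At the foci they are less singular than $r^{-3}$, so no point charge is hidden there. Hence they are the required potentials.

Denoting partial derivatives by subscripts, we have
\begin{equation}
\label{derivs}
\Phi_\sigma=m\sigma B_\sigma=\frac{\sigma(e^{-m\sigma}-2\Phi)}{\Delta},\qquad
\Phi_w=\frac{w(2\Phi-e^{-mw})}{\Delta}.
\end{equation}
At $\sigma=w$ these reduce to $\Phi=\frac12e^{-mw}$ and $\Phi_\sigma=\Phi_w=-\frac m4e^{-mw}$. On the axis, $\partial_u=\partial_w+(\sgn u)\partial_\sigma$ and $\partial_v=\partial_w+(\sgn v)\partial_\sigma$.

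The third integral follows from the first two. We write $wk_5/K^2=\frac12(u\partial_{q_5}-v\partial_{p_5})K^{-1}$ and note that this derivative annihilates $e^{ip_5u+iq_5v}$. An integration by parts gives $w[h_3]=u[q_5h_2]-v[p_5(h_1-h_2)]$. The $\sigma$-derivatives cancel by $\Phi_\sigma=m\sigma B_\sigma$, and we are left with
\begin{equation}
\label{h3}
i[h_3]=B_w-(\sgn v)\,\frac{\Phi_w}{mw}.
\end{equation}

The terms with $v=0$ or $u=0$ contain the 1-loop sub-divergences and need the regulator. In $D$ dimensions the source near the second focus is a smooth function plus $r_2^{-D}$ times a smooth function. Solving the Poisson equation order by order, we see that the potential on the axis is a smooth function of $v$ plus a series of terms $v^n|v|^{-D}$ with integer $n$. A pole at $D=5$ would require such a term to become degenerate with a harmonic polynomial of degree $n-5$. This cannot happen, as the two have opposite parity under reflection through the focus. So there are no poles, which also justifies the use of the 5D gamma algebra above.

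Dimensional regularization discards the terms $v^n|v|^{-D}$ at $v=0$. For $D=5$ they are $(\sgn v)v^{n-5}$. We thus have a simple rule: at $v=0$, take the mean of the two Laurent series obtained for $v>0$ and for $v<0$. The same holds at $u=0$.

\subsection{The sum over the winding numbers}

By eq.(\ref{sol}), the summand of $a_\ell$ is
\begin{equation}
\frac2{|v|}\big\{2\Phi_w+(5\,\sgn u-3\,\sgn v)\Phi_\sigma\big\}+6\,(\sgn v)\frac{\Phi}{v^2},\qquad w=\ell .
\end{equation}
There are four kinds of terms.

(i) For $0<v<\ell$ we have $\sigma=\ell$, and the summand is $e^{-\ell m}(3/v^2-2m/v)$.

(ii) For $u=0$ the rule amounts to $\sgn u=0$, and gives $e^{-\ell m}\big(3/\ell^2+m/(2\ell)\big)$.

(iii) For $v=0$ we need the expansion of $\Phi/|v|$. It equals $e^{-mw}/(2v)$ for small $v>0$, while for $v<0$
\begin{equation}
\frac{\Phi(w-2v,w)}{|v|}=-\frac{e^{-mw}}2\Big\{\frac1v+m+\Big(\frac{2m^2}3-\frac m{3w}\Big)v+\cdots\Big\}.
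\end{equation}
In the variables $(w,v)$ the operator $2(5\partial_u-3\partial_v)$ is $4\partial_w-6\partial_v$. Applied to the mean of the two series it gives $e^{-\ell m}\big(2m^2-m/(2\ell)\big)$.

(iv) The terms $v=-r$ and $u=-r$ with $r\ge1$ both have $\sigma=\ell+2r$ and $\Delta=4r(r+\ell)$. By eq.(\ref{derivs}) their sum is
\begin{equation}
\omega_r\big(4e^{-m\sigma}-e^{-\ell m}-12\Phi\big),\qquad \omega_r=\frac1{r^2}-\frac1{(r+\ell)^2}.
\end{equation}
The terms $3/v^2$ of (i) and (ii) can be merged with this, since $\sum_{v=1}^\ell v^{-2}=\sum_{r\ge1}\omega_r$.

For $b_\ell$ we insert eq.(\ref{h3}) into eq.(\ref{abdef}) and symmetrize under $u\leftrightarrow v$. The combination $\sgn u+\sgn v$ is non-zero only where $\sigma=w$, so the summand becomes
\begin{equation}
6mB_w+\frac{5m}{4\ell}\,e^{-\ell m}(\sgn u+\sgn v).
\end{equation}
The signs add up to $2\ell$. From eqs.(\ref{sol}) and (\ref{derivs}),
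\begin{equation}
mB_w=-2w\int_\sigma^\infty dt\,\frac{e^{-mt}+e^{-mw}-4\Phi(t,w)}{(t^2-w^2)^2}.
\end{equation}
A given $t$ occurs once for each pair $(u,v)$ with $|u|+|v|\le t$. The number of such pairs is $N_\ell(t)=\ell+1+2\lfloor(t-\ell)/2\rfloor$.

We have thus arrived at the main result. Through the 2-loop order, the CS term is eq.(\ref{defCS}) with uncorrected $\kappa$ and
\begin{align}
c_\ell&=e^{-\ell m}+\frac{\ell}{16\pi^2}\Big\{(g^2+C_Fg_s^2)\,a_\ell+C_Ag_s^2\,b_\ell\Big\},\label{main}\\
a_\ell&=2m\,(m-H_{\ell-1})\,e^{-\ell m}\nonumber\\
&\quad+\sum_{r=1}^\infty\Big(\frac1{r^2}-\frac1{(r+\ell)^2}\Big)\Big\{2e^{-\ell m}+4e^{-(\ell+2r)m}-12\Phi(\ell+2r,\ell)\Big\},\label{al}\\
b_\ell&=\frac52\,m\,e^{-\ell m}-12\ell\int_\ell^\infty dt\,N_\ell(t)\,\frac{e^{-mt}+e^{-\ell m}-4\Phi(t,\ell)}{(t^2-\ell^2)^2}.\label{bl}
\end{align}
Here $H_n=\sum_{r=1}^n1/r$, $H_0=0$, and $\Phi$ is the elementary function in eq.(\ref{Phi}). Setting $g_s=0$ in eq.(\ref{main}) gives the 2-loop axion-photon coupling of the 5D QED model of ref.\cite{AP}.

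All the sums and integrals converge. For eq.(\ref{al}) this follows from $0<\Phi\le\frac12e^{-\ell m}$. In eq.(\ref{bl}), $2\Phi$ is the average of $e^{-m\sqrt\tau}$ over $\ell^2<\tau<t^2$, so the numerator is twice the error of the trapezoidal rule for this average. At fixed $m$ it is bounded by a constant times $e^{-\ell m}\min\{1,(t-\ell)^2\}$, while $\ell N_\ell/(t+\ell)^2\le\frac12$. Therefore, for every $m>0$,
\begin{equation}
\label{largel}
e^{\ell m}a_\ell=-2m\ln\ell+O(1),\qquad e^{\ell m}b_\ell=O(1)\qquad(\ell\to\infty).
\end{equation}

Eq.(\ref{largel}) also settles the question of 1-loop exactness independently of the scheme. Suppose that a local fermion bilinear, such as a mass shift or a Pauli term, is inserted into the 1-loop diagram. The result is a finite sum of derivatives of the transforms of $1/P^a$ at distance $\ell$, i.e. $e^{-\ell m}$ times a Laurent polynomial in $\ell$. No finite set of such operators can cancel the logarithm in eq.(\ref{largel}).

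\subsection{The limit of a heavy fermion}

For $m\gg1$ only $\ell=1$ matters. Since $\Phi(1+2r,1)=O(e^{-m}/m)$, eq.(\ref{al}) gives
\begin{equation}
\label{a1}
e^ma_1=2m^2+2+O(1/m).
\end{equation}
In eq.(\ref{bl}) we remove the factor $e^{-m}$ and split the integral at $t=1+\delta$, with $m^{-1/2}\ll\delta\ll1$. Above this point the numerator can be replaced by 1, and the integral is $\frac12\{1/\delta+\ln(\delta/2)+\gamma_E\}$. Below it we put $t=1+x/m$ and get
\begin{equation}
\frac m2\int_0^{m\delta}\frac{dx}{x^2}\,\nu(x)\Big(1+\frac{1-x}m+\cdots\Big),\qquad
\nu(x)=1+e^{-x}-\frac2x(1-e^{-x}).
\end{equation}
The Mellin transform of $\nu$ is $\Gamma(s)(s+1)/(s-1)$ for $-2<s<0$. It implies $\int_0^X\nu\,dx/x^2\simeq\frac12-1/X$ and $\int_0^X\nu\,dx/x\simeq\ln X+\gamma_E-2$. The two regions add up to $\frac m4+\frac54-\frac12\ln2m$, so that
\begin{equation}
\label{b1}
e^mb_1=-\frac m2+6\ln2m-15+o(1).
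\end{equation}

The positive powers of $m$ in eqs.(\ref{a1}) and (\ref{b1}) can be checked independently. A single winding describes a non-relativistic particle or antiparticle going around the circle. If its pole mass is $M_*$ and its chromomagnetic moment is $\mu$ times the Dirac value, it contributes
\begin{equation}
-\Big(\frac{M_*}{2\pi L}\Big)^2e^{-M_*L}\sum_\pm e^{\mp i\alpha}\,
\tr\Big[\frac{1\pm\gamma_5}2\exp\Big(-\frac{i\mu L\Sigma}{2M_*}\Big)\Big]
\end{equation}
to the lagrangian. The term of order $\Sigma^2$ gives $c_1\simeq\mu^2e^{-m_*}$, with $m_*=M_*L$. The 1-loop values of $M_*$ and $\mu$ are known in $D$ dimensions \cite{Gray,CG}:
\begin{equation}
\frac{M_*}M=1+\xi\,C_F\frac{D-1}{D-3},\qquad
\mu=1+\xi\,\frac{2(D-4)(D-5)C_F-(D^2-8D+14)C_A}{2(D-3)} .
\end{equation}
Here $\xi=g_D^2M^{D-4}\Gamma(2-D/2)/(4\pi)^{D/2}$, where $g_D$ is the $D$-dimensional coupling. For $D=5$ we have $\xi=-g_s^2m/16\pi^2$. Adding the U(1)$_{\rm X}$ exchange,
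\begin{equation}
\label{pole}
m_*=m-\frac{\hat g^2m^2}{8\pi^2},\qquad \mu^2=1-\frac{C_Ag_s^2m}{32\pi^2}.
\end{equation}
These reproduce the term $2m^2$ in eq.(\ref{a1}) and the term $-m/2$ in eq.(\ref{b1}). They also explain why eq.(\ref{a1}) has no term linear in $m$: the Abelian anomalous moment vanishes in 5D.

In terms of the pole mass, our result for a heavy fermion is
\begin{equation}
\label{c1}
c_1=e^{-m_*}\Big\{1+\frac{\hat g^2}{8\pi^2}-\frac{C_Ag_s^2}{32\pi^2}\big(m_*-12\ln2m_*+30\big)\Big\},
\end{equation}
where 2-loop terms in the bracket that vanish for $m_*\to\infty$ are omitted.

\subsection{The limit of a light fermion and Fujikawa's method}

For small $m$ we have $\Phi=\frac12-\frac m3\{\sigma+w^2/(\sigma+w)\}+\cdots$, and eqs.(\ref{al}) and (\ref{bl}) become
\begin{equation}
\label{small}
a_\ell\simeq-2m\Big\{H_{\ell-1}+H_\ell-\sum_{r=1}^\infty\frac{\ell\,r}{(r+\ell)^3}\Big\},\qquad
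b_\ell\simeq m\Big\{2-\frac1{2\ell}-\sum_{r=1}^\infty\frac{\ell}{(r+\ell)^2}\Big\}.
\end{equation}
Both vanish at $m=0$, as 5D parity requires. For $a_\ell$ this is a non-trivial check, since the individual winding terms do not vanish.

Near $\alpha=\pi$ one KK mode is light, with the mass term $m+i\beta\gamma_5$, where $\beta=\alpha-\pi$. The region $m\ll|\beta|\ll1$ is governed by $1\ll\ell\ll1/m$, where $a_\ell\simeq-4m\ln\ell$ and $b_\ell\simeq m$. To logarithmic accuracy,
\begin{equation}
\label{log}
f_1+f_2\simeq{\rm const}-\frac m\beta\Big(1+\frac{\hat g^2}{8\pi^2}\ln\frac1{\beta^2}\Big).
\end{equation}
This can be checked in the 4D effective theory. The zero modes of $A_y$ and $G_y$ are pseudo-scalars, and their exchange adds $(\hat g^2/16\pi^2)(m-i\beta\gamma_5)\ln(1/\beta^2)$ to the mass term. Vector exchange and wave function renormalization rescale $m$ and $\beta$ equally. The ratio $m/\beta$ therefore runs by precisely the factor in eq.(\ref{log}).

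We can now see where the argument for exactness in ref.\cite{ALM} stops applying. The rotation $\psi^{(n)}\to e^{-i\phi_n\gamma_5/2}\psi^{(n)}$, with $\tan\phi_n=p_5/M$, removes the phase of each KK mass, and its Jacobian gives $f_1$. However, it also changes the vertices between the modes $n$ and $n'$:
\begin{equation}
\gamma_\mu\to\gamma_\mu\,e^{i(\phi_n-\phi_{n'})\gamma_5/2},\qquad
\gamma_5\to\gamma_5\,e^{-i(\phi_n+\phi_{n'})\gamma_5/2}.
\end{equation}
Only the vertex of the 4D vector zero mode is invariant. The Jacobian is the whole answer if this is the only gauge field that fluctuates. Otherwise the phases reappear in the couplings of the KK gauge bosons and of the pseudo-scalars, and generate eq.(\ref{f2int}).

\section{The extension to an orbifold}

A realistic model should have no zero modes of $G_y$ and $A_\mu$. We therefore take $S^1/Z_2$, with $G_\mu,A_y$ even and $G_y,A_\mu$ odd \cite{Choi}. We introduce two triplets $\psi_\pm$ with U(1)$_{\rm X}$ charges $\pm1$ and masses $\pm M$, related by $\psi_-(y)=\gamma_5\psi_+(-y)$. This is a colored analogue of the twisted fermion of ref.\cite{CLS}. The pair is equivalent to the single field $\psi_+$ on the covering circle of length $L$, so $f_1$ is unchanged.

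The gauge propagator now contains $\frac12\{e^{ik_5(y-y')}\pm e^{ik_5(y+y')}\}$, with the upper sign for even components \cite{orbifold}. The fermion loop depends only on $y-y'$, so the second term contributes only for $k_5=0$. At fixed 4D couplings, each term with $k_5\ne0$ is thus half of its value on the circle. The zero modes have weight 1 if they are even and 0 if they are odd.

At $k_5=0$ the trace in eq.(\ref{t3}) vanishes. The contraction over $N=\mu$ contributes $4(p_5-q_5)=0$ to the numerator of eq.(\ref{t1}) and nothing to eq.(\ref{t2}). Hence the whole $k_5=0$ term of eq.(\ref{f2int}) comes from $A_y$ and $G_y$. Let $x_n=m^2+p_5^2$. At $k_5=0$ the 4D integral of $h_2$ converges, and is a constant times $1/x_n$. That of $h_1$ has a logarithmic sub-divergence from $1/(QK)$. After its subtraction at a scale $\Lambda$, dimensional analysis gives
\begin{equation}
\int\frac{d^4p\,d^4q}{(2\pi)^8}\,h_1\Big|_{k_5=0}=\frac{\ln(\Lambda^2/x_n)+{\rm const}}{(16\pi^2)^2\,x_n}.
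\end{equation}
We add half of the $A_y$ term to $\frac12f_2$ and subtract half of the $G_y$ term. Using $\partial f_1/\partial m=-\sum_np_5/x_n$, we find
\begin{equation}
\label{orb1}
f_2^{\rm orb}=\frac12f_2+\frac{g^2-C_Fg_s^2}{32\pi^2}\sum_n\frac{2mp_5}{x_n}\ln\frac{x_n}{\Lambda^2}
+{\rm const}\times m\frac{\partial f_1}{\partial m}.
\end{equation}

The dependence on $\Lambda$ shows that the diagram is logarithmically divergent on the orbifold, unless $g^2=C_Fg_s^2$. The counterterms are the mass and kinetic terms at the fixed points \cite{orbifold}. To first order only their average over $y$ enters the 1-loop diagram, so their effect on $f_1$ is to rescale $m$. We absorb $\ln\Lambda$ and the scheme-dependent constant of eq.(\ref{orb1}) into a renormalized $m$.

To resum the remaining term, we write $2p_5\ln x_n/x_n=\frac12\partial_{p_5}\ln^2x_n$ and wrap the Fourier integral around the cut $p_5=iE$, $E>m$. The result is
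\begin{gather}
\label{orb2}
c_\ell^{\rm orb}=e^{-\ell m}+\frac{\ell}{32\pi^2}\Big\{\hat g^2a_\ell+C_Ag_s^2b_\ell+(g^2-C_Fg_s^2)\,d_\ell\Big\},\\
d_\ell=2m\ell\int_m^\infty dE\,e^{-\ell E}\ln(E^2-m^2).
\end{gather}
Once $m$ is fixed by one Fourier coefficient, all the others are finite predictions.

\section{The consequence for the strong CP problem}

We return to the circle. The windings that make $f$ non-linear also generate a potential $V(\alpha)$ \cite{Hosotani}, which competes with the QCD potential. It was not included in ref.\cite{ALM}, and it is known to require $m\gg1$ \cite{Reece,CK}. For example, $1/R=10$ TeV and $M=1$ MeV give a $V$ about $10^{17}$ times larger than the QCD potential. We therefore keep only $\ell=1$ and calculate $V$ to the same order as $f$.

At $F=0$ the trace in eq.(\ref{diagram}) is $4(5M^2+3p_Nq_N)/(PQ)$. Using $2p_Nq_N=P+Q-K-2M^2$, the 2-loop potential is
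\begin{equation}
V_2=-6\hat g^2\int_{p,q}\Big(\frac{2M^2}{PQK}+\frac3{PK}-\frac3{2PQ}\Big).
\end{equation}
The second derivative of $1/(PQK)$ with respect to $m^2$ is $h_1$ plus its image under $p\leftrightarrow q$. Integrating eq.(\ref{sol}) twice from $m=\infty$ gives
\begin{equation}
\Big[\frac1{PQK}\Big]=\Big(\frac1{|u|}+\frac1{|v|}\Big)\frac4\Delta\Big(\frac{e^{-mw}}w-\frac{e^{-m\sigma}}\sigma\Big).
\end{equation}
We set $w=1$ and drop terms of order $e^{-3m}$. Each of $u=0$ and $v=0$ contributes $-(m^2+m+1)e^{-m}$, and the other windings add up to $2e^{-m}$. The remaining two integrals factorize. Their winding sums are $8\zeta(3)(1+m)e^{-m}$ for $1/(PK)$ and $\frac83m^3(1+m)e^{-m}$ for $1/(PQ)$. Adding the 1-loop term $-6\sum_n\int\frac{d^4p}{(2\pi)^4}\ln P$, we obtain
\begin{align}
V&=-\frac{3\,e^{-m}\cos\alpha}{\pi^2L^4}\Big\{m^2+3m+3+\frac{\hat g^2}{8\pi^2}(1+m)\big(m^3-3\zeta(3)\big)\Big\}\nonumber\\
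&=-\frac{3\,e^{-m_*}\cos\alpha}{\pi^2L^4}\Big\{m_*^2+3m_*+3-\frac{3\zeta(3)\hat g^2}{8\pi^2}(1+m_*)\Big\}.
\label{V}
\end{align}
The pole mass of eq.(\ref{pole}) absorbs the terms $m^4$ and $m^3$ exactly, which is a further check. Unlike $c_1$, the potential has no enhanced correction left.

The physical phase is $\bar\theta=\theta-f(\alpha)$. For small $\bar\theta$ the vacuum energy is $\frac12\chi\bar\theta^2+V$, with $\chi^{1/4}\simeq75.5$ MeV \cite{chi}. At its minimum $\bar\theta=V'/(\chi f')$. For $\kappa\ne0$ we may put $f'=\kappa$, and $f-\kappa\alpha=-c_1\sin\alpha$. Eqs.(\ref{c1}) and (\ref{V}) then give, to the accuracy of eq.(\ref{c1}),
\begin{equation}
\label{theta}
\bar\theta=-\frac{3(m_*^2+3m_*+3)}{\pi^2\kappa\chi L^4}
\Big\{1-\frac{\hat g^2}{8\pi^2}+\frac{3g_s^2}{32\pi^2}\big(m_*-12\ln2m_*+30\big)\Big\}\,(f-\kappa\alpha).
\end{equation}
The residual strong CP phase is proportional to the non-linear part of the CS term. This is the 2-loop form, in this model, of the connection emphasized in ref.\cite{AP}.

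As an illustration take $1/L=10^{11}$ GeV, $\kappa=1$ and a generic $\theta$. By eq.(\ref{V}), $|\bar\theta|<10^{-10}$ requires $m_*\gtrsim143$. For $g_s^2\simeq0.4$, the gluonic term in eq.(\ref{c1}) is then about $-0.4$, two orders of magnitude above the naive loop factor $g_s^2/16\pi^2$. The coupling $f$ itself is linear to extremely good accuracy in this regime, but its non-linear part is not well described by the 1-loop formula. A correction of this size also means that higher orders cannot be neglected there, so the number should be read as the size of the 2-loop term.

\section{Summary and discussion}

In this paper we calculated the radiatively induced CS term of a 5D gauge theory at the 2-loop level, as a full function of the Wilson-line phase and of $MR$. The result is eqs.(\ref{main})--(\ref{bl}) on the circle and eq.(\ref{orb2}) on the orbifold. The level $\kappa$ is not corrected, whereas the non-linear part is, and on the circle no finite set of local fermion bilinears can undo the correction. The chiral rotation misses this effect because it moves the phases of the KK masses into the gauge vertices. We also obtained the leading harmonic of the potential at the same order, and with it the relation (\ref{theta}) between the non-linear coupling and $\bar\theta$.

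Two limitations should be kept in mind. First, the calculation is perturbative, and for a heavy fermion it is controlled only when $g^2m/8\pi^2$ and $g_s^2m/8\pi^2$ are small. Second, the 5D theory is an effective one. Operators of higher dimension supplied by a UV completion add their own contributions to $c_\ell$, suppressed by powers of $M$ or $1/R$ over the cutoff. A Pauli term, for instance, shifts the moment $\mu$ of section 3.4.

Our solution of the loop integrals relies on a flat extra dimension and a constant bulk mass. The extension to warped space \cite{CLS} and to $Z_2$-odd masses remains open, as does the resummation of the terms enhanced by powers of $m$.

\end{document}
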